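\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jb}[1]{\langle#1\rangle}

\begin{document}

\title[Smoothing for the Lenard--Balescu equation]
{Optimal Gevrey regularity and failure of local smoothing for the
spatially homogeneous Lenard--Balescu equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

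\begin{abstract}
The Lenard--Balescu equation is the Landau equation corrected by
dynamical screening. We study its smoothing effect for regular
potentials and large Penrose stable data. A tail $e^{-\kappa|v|^p}$,
$0<p\le3$, makes the solution Gevrey of index $(3+p)/(2p)$, and this
index is optimal. With a polynomial tail of any order, and in contrast
with the Landau equation, the generic solution is nowhere $C^\infty$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the regularity of the solutions of the Cauchy
problem for the spatially homogeneous Lenard--Balescu equation
\cite{Ba,Le},
\begin{equation}\label{LB}
\left\{
\begin{array}{l}
\p_tf=\nabla_v\cdot\int_{\Real^3}\mathcal B(v,v_*;f)
 \big[f(v_*)\nabla f(v)-f(v)\nabla f(v_*)\big]\,dv_*,\\[3pt]
f(0,v)=f_0(v).
\end{array}\right.
\end{equation}
The unknown $f(t,v)\ge0$ is a velocity distribution. The kernel depends
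on $f$ through the dispersion function $\varepsilon$:
\[
\mathcal B=\int_{\Real^3}\mathbf k\otimes\mathbf k\,
 \frac{\hat V(|\mathbf k|)^2\,\delta(\mathbf k\cdot(v-v_*))}
 {|\varepsilon(\mathbf k,\mathbf k\cdot v)|^2}\,d\mathbf k,\qquad
\varepsilon=1+\hat V(|\mathbf k|)\int_{\Real^3}
 \frac{\mathbf k\cdot\nabla f(v_*)}{\mathbf k\cdot(v-v_*)-i0}\,dv_*.
\]
The interaction potential is assumed to be repulsive and regular, in the
sense that
\begin{equation}\label{V}
\hat V\in L^\infty(\Real^+),\qquad \hat V\ge0,\qquad
0<\int_0^\infty\rho^3\hat V(\rho)^2\,d\rho<\infty.
\end{equation}
Replacing $\varepsilon$ by $1$ turns \eqref{LB} into the Landau equation
with Coulomb kernel ($\gamma=-3$).

For $\om\in\Sph$ and $u\in\Real$, let
$\Rad\vp(\om,u)=\int_{\om\cdot v=u}\vp$ be the Radon transform, and let
$\p_\om=\om\cdot\nabla_v$. A prime denotes $\p_u$, and $H$ is the Hilbert
transform in $u$. Put $X[\vp]=\pi\big(H(\Rad\vp)',(\Rad\vp)'\big)$,
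$g=\Rad f$ and $X=X[f]$, so that $\varepsilon=1+\hat V(X_1+iX_2)$. With
\[
W(X)=\int_0^\infty\frac{\rho^3\hat V^2\,d\rho}
 {(1+\hat VX_1)^2+(\hat VX_2)^2},\qquad a=W(X)g,\qquad b=W(X)g',
\]
polar coordinates in $\mathbf k$ bring \eqref{LB} to the form
\begin{equation}\label{LB2}
\p_tf=L_ff,\qquad
L_f\vp=\int_{\Sph}\p_\om\big(a\,\p_\om\vp-b\,\vp\big)\,d\om
=\nabla\cdot(A\nabla\vp-B\vp),
\end{equation}
where $A=\int\om\otimes\om\,a\,d\om$ and $B=\int\om\,b\,d\om$. Here and
below, a function of $(\om,u)$ is evaluated at $u=\om\cdot v$ whenever it
is regarded as a function of $v$.

The smoothing effect of the Landau equation is well understood. For hard
potentials, $C^\infty$ regularity is due to Desvillettes and Villani
\cite{DV}. Chen, Li and Xu proved Gevrey regularity in \cite{CLX1}, which
is our starting point, and analyticity in \cite{CLX2}; for Maxwellian
molecules see also \cite{MX}. For soft potentials the diffusion
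degenerates at large velocities. Gevrey estimates are then obtained by
spending an exponential weight, as in \cite{CXX}, and in \cite{HJLi} for
the Boltzmann equation. In the Coulomb case smooth solutions are global
\cite{GS}, and He, Ji and Luo \cite{HJLu} showed that rough data with a
fixed polynomial tail become $C^\infty$. Thus the tail plays no role in
the local smoothness of Landau solutions. The reason is that the
coefficients are convolutions of $f$ with kernels which are smooth away
from the origin. For the non-cutoff Boltzmann equation with soft
potentials, He and Ji \cite{HJ} found that polynomial tails allow only a
finite gain in Sobolev spaces.

Much less is known about \eqref{LB}, although the Landau equation is used
in plasma physics as an approximation of it. The linearized Coulomb
problem was studied by Strain \cite{St}. For regular potentials,
Duerinckx and Winter \cite{DW} constructed global solutions near
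Maxwellians and local solutions for large data, and they already made use
of Radon transforms. Jung and Nguyen \cite{JN} treated the periodic box.
We are not aware of any Gevrey or $C^\infty$ smoothing result for
\eqref{LB}. We find here the exact Gevrey index. We also show that the
analogy with the Landau equation breaks down at the local level, because
screening carries roughness from arbitrarily large velocities into the
bulk.

Let us fix the notation. We write $\jb v=(1+|v|^2)^{1/2}$ and
$\norm\vp_{H^s(m)}^2=\sum_{|\alpha|\le s}\norm{m\p^\alpha\vp}_{L^2}^2$,
and set
\[
H^s_\ell=H^s(\jb v^\ell),\qquad L^2_\ell=H^0_\ell,\qquad
E_{p,\kappa}=H^4\big(e^{\kappa\jb v^p}\big)\quad(p,\kappa>0).
\]
For $\sigma>0$, the Gevrey class $G^\sigma(\Real^3)$ consists of the
functions such that
$\norm{\p^\alpha\vp}_{L^2}\le C^{|\alpha|+1}(|\alpha|!)^\sigma$ for some
$C$ and all $\alpha$. A function $f\ge0$ is called \emph{$M$-admissible}
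if
\[
\norm f_{H^4_6}\le M,\qquad \int f\,dv\ge1/M,\qquad
\inf|\varepsilon|\ge1/M.
\]
The last inequality is the Penrose condition, and no smallness is
required. A \emph{stable solution} on $[0,T]$ is a solution
$f\in C([0,T];L^2)$ of \eqref{LB2} such that $f(t)$ is $M$-admissible for
some $M$ and all $t$.

\begin{thm}\label{main1}
For every admissible $f_0$ there exist $T>0$ and a unique stable solution
on $[0,T]$. Any stable solution on any interval $[0,T]$ has the following
properties.
\begin{itemize}
\item[(i)] If $f_0\in H^4_\ell$ for all $\ell$, then
$f(t)\in\mathcal S(\Real^3)$ for $0<t\le T$.
\item[(ii)] If $f_0\in E_{p,\kappa}$ with $0<p\le3$, then for $0<t\le T$
and all $\alpha$,
\[
\norm{\p^\alpha f(t)}_{L^2}\le
C^{|\alpha|+1}t^{-\sigma_p|\alpha|}(|\alpha|!)^{\sigma_p},\qquad
\sigma_p=\frac{3+p}{2p}.
\]
\end{itemize}
\end{thm}

So compactly supported data become analytic, and Gaussian tails give the
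class $G^{5/4}$. The latter case covers, for all $t>0$, the global
solutions of \cite[Theorem 1]{DW} with $s\ge4$.

To state the converse results, fix any admissible $f_*$. The proof of
Theorem \ref{main1} gives $\eta_0,T,M>0$ such that every $f_0\ge0$ with
$\norm{f_0-f_*}_{H^4_6}<\eta_0$ has an $M$-admissible solution on
$[0,T]$. For $E=H^4_\ell$, $\ell\ge6$, or $E=E_{p,\kappa}$, let $\cU(E)$
be the set of these data which lie in $E$. It is a nonempty relatively
open subset of the cone of nonnegative functions of $E$, hence a Baire
space. The word \emph{generic} refers to a residual subset.

\begin{thm}\label{main2}
Let $f_*$ be radial, $0<p\le3$ and $0<t\le T$. For generic radial
$f_0\in\cU(E_{p,\kappa})$, the function $f(t)$ belongs to no class
$G^\sigma(\Real^3)$ with $\sigma<\sigma_p$.
\end{thm}

\begin{thm}\label{main3}
\begin{itemize}
\item[(i)] Let $\ell\ge6$. There is an integer $N=N(\ell)$ such that, for
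generic $f_0\in\cU(H^4_\ell)$,
\[
\sup_{t\in I}\norm{f(t)}_{H^N(O)}=+\infty
\]
for every open interval $I\subset\,]0,T[$ and every ball
$O\subset\Real^3$. In particular, $f$ is $C^\infty$ on no open subset of
$]0,T[\,\times\Real^3$.
\item[(ii)] Let $1\le\sigma<1/(6p)$. For generic
$f_0\in\cU(E_{p,\kappa})$ there are no $I$, $O$ and $C$ such that
$\sup_{t\in I}\norm{\p^\alpha f(t)}_{L^2(O)}\le
C^{|\alpha|+1}(|\alpha|!)^\sigma$ for all $\alpha$.
\end{itemize}
\end{thm}

The matrix $A$ of these solutions is locally uniformly elliptic. The
obstruction comes from the nonlinear dependence of $W(X)$ on integrals of
$f$ over whole planes. An oscillation located far out on a plane, with
wave vector normal to it, is hardly damped. Its square creates an
oscillation of the coefficients in the middle of the same plane.

\begin{rem}
The proofs of Theorems \ref{main1} and \ref{main2} also apply when $W$ is
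constant, that is, to the Landau--Coulomb equation. Theorem \ref{main3}(i)
is false for that equation.
\end{rem}

\begin{rem}
Several questions are left open. Condition \eqref{V} excludes the bare
Coulomb potential $\hat V=\rho^{-2}$. We do not address global existence
for large data. The best \emph{local} Gevrey index is not determined: we
only place it between $1/(6p)$ and $\sigma_p$ for small $p$, and we do not
know whether Gaussian tails give local analyticity.
\end{rem}

In Section \ref{sec2} we deduce the three theorems from four lemmas. The
forward and backward energy estimates, Lemmas \ref{energy} and
\ref{backward}, are proved in Section \ref{sec3}. Lemma \ref{crucial},
which describes the transfer of oscillations, is proved in Section
\ref{sec4}.

\section{Proof of the main results}\label{sec2}

We write $\lesssim$ for an inequality up to a constant, and $\simeq$ for
a two-sided one. For $h=h(\om,u)$ set
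\[
\norm h_{\cA_0}=\norm h_{L^\infty_\om H^3_u}+\norm h_{L^2_\om H^4_u},
\qquad \norm h_{\cA}=\norm{\jb u^4h}_{\cA_0}.
\]
By Moser's product inequality, $\cA_0$ is an algebra and
$\cA_0\cdot\cA\subset\cA$. Also
$|\p_u^jh|\lesssim\jb u^{-4}\norm h_\cA$ for $j\le2$. Spherical
coordinates with axis $v$ give
\begin{equation}\label{aniso}
|\xi|_v^2:=\int_{\Sph}\jb{\om\cdot v}^{-4}(\om\cdot\xi)^2d\om
\simeq\jb v^{-3}|\xi_\parallel|^2+\jb v^{-1}|\xi_\perp|^2,
\end{equation}
where $\xi_\parallel$ and $\xi_\perp$ are the components of $\xi$ along
and across $v$.

The Fourier transform of $\Rad\vp$ in $u$ is $\hat\vp(\tau\om)$. Therefore
\begin{equation}\label{iso}
\norm{\Rad\vp}_{L^2_{\om,u}}=c\norm\vp_{\dot H^{-1}},\qquad
\norm{(\Rad\vp)'}_{L^2_{\om,u}}=c\norm\vp_{L^2},
\end{equation}
and by duality $\Rad^*h(v)=\int h(\om,\om\cdot v)\,d\om$ satisfies
\begin{equation}\label{dual}
\norm{\Rad^*h}_{L^6}+\norm{\nabla\Rad^*h}_{L^2}
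\lesssim\norm h_{L^2_{\om,u}}.
\end{equation}

\begin{lem}\label{coef}
One has $\norm{X[\vp]}_{L^\infty}\lesssim\norm\vp_{H^2_6}$ and
\begin{equation}\label{radon}
\norm{\Rad\vp}_\cA+\norm{(\Rad\vp)'}_\cA+\norm{X[\vp]}_{\cA_0}
\lesssim\norm\vp_{H^4_6}.
\end{equation}
Let $f,\tilde f$ be $M$-admissible. With constants depending only on $M$
and $\hat V$,
\begin{gather}
\norm{(a,b)}_\cA\lesssim1,\qquad A\xi\cdot\xi\simeq|\xi|_v^2,\label{ell}\\
\norm{\jb u^4(a-\tilde a,b-\tilde b)}_{L^2_{\om,u}}
 \lesssim\norm{f-\tilde f}_{L^2_6},\qquad
\norm{(a-\tilde a,b-\tilde b)}_\cA\lesssim\norm{f-\tilde f}_{H^4_6},
 \label{lip}\\
\norm{(\p^\gamma W)(X)}_{\mathbb C\oplus\cA_0}\le C^{|\gamma|+1}\gamma!,
 \qquad\gamma\in\mathbb N^2.\label{cauchy}
\end{gather}
\end{lem}

\begin{proof}
Cauchy's inequality on each plane gives
$\sup_\om\norm{\jb u^4\Rad\vp}_{L^2_u}\lesssim\norm\vp_{L^2_6}$. Next,
\[
\jb u^4(\Rad\vp)'=\big(\Rad(\jb{\om\cdot v}^4\vp)\big)'-(\jb u^4)'\Rad\vp.
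\]
Expanding the polynomial $\jb{\om\cdot v}^4$ and using \eqref{iso}, we get
$\norm{\jb u^4(\Rad\vp)'}_{L^2_{\om,u}}\lesssim\norm\vp_{L^2_6}$. As
$(\Rad\vp)'=\Rad\p_\om\vp$ and $H$ is an isometry of $H^s_u$, the first
two assertions follow.

The denominator in $W$ is the product of the factors
$1+\hat V(X_1\pm iX_2)$. Hence $W$ is holomorphic and bounded on a complex
neighbourhood of the compact set
\[
\{X\in\Real^2:\ |X|\le CM,\ \ |1+\hat V(\rho)(X_1+iX_2)|\ge1/M
\text{ for all }\rho\},
\]
and $W\simeq1$ on this set. Moser's estimates for composite functions now
give the first bound in \eqref{ell} and both bounds in \eqref{lip}. They
also show that $W(X+z)-W(z)$ is bounded in $\cA_0$ for small
$z\in\mathbb C^2$, so \eqref{cauchy} follows from Cauchy's formula.

Finally, $f\ge c$ on a ball of radius $2r$ and centre $v_0$, where $c$, $r$
and $|v_0|$ are controlled by $M$. So $a\gtrsim1$ when
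$|\om\cdot(v-v_0)|\le r$. Formula \eqref{aniso} remains true with
$\mathbf 1_{|\om\cdot v|\le r}$ in place of $\jb{\om\cdot v}^{-4}$. Thus
$A\xi\cdot\xi\gtrsim|\xi|^2_{v-v_0}\simeq|\xi|_v^2$. The upper bound comes
from $a\lesssim\jb u^{-4}$.
\end{proof}

We use two kinds of weights. The first is $m=\jb v^\ell$ with $\ell\ge0$,
and then we put $\mu=1$. The second is $m=e^{\kappa(t)\jb v^p}$, with
$0<p\le3$ and $\kappa(t)>0$ affine and strictly decreasing, and then we
put $\mu=\jb v^{p/2}$. For $\vp=\vp(v)$ and $F=F(\om,v)$, define
$\cD F=\int\p_\om F\,d\om$, $Y_s(\vp)=\norm\vp_{H^s(m)}$ and
\[
Z_s(\vp)^2=\sum_{|\alpha|\le s}\int
 \big(\mu^2|\p^\alpha\vp|^2+|\nabla\p^\alpha\vp|_v^2\big)m^2dv,\qquad
[F]_s^2=\sum_{|\alpha|\le s}\iint\jb u^4|\p_v^\alpha F|^2m^2\,d\om\,dv.
\]

\begin{lem}\label{energy}
Let $0\le s\le4$. Then
\begin{equation}\label{bil}
[h\,\p_\om\vp]_s+[h\,\vp]_s\lesssim\norm h_\cA\,Z_s(\vp).
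\end{equation}
If $f(t)$ is $M$-admissible for each $t$, and $\p_t\vp=L_f\vp+\cD F+r$,
then
\begin{equation}\label{en}
\frac d{dt}Y_s(\vp)^2+c\,Z_s(\vp)^2\le
C\big(Y_s(\vp)^2+[F]_s^2+Y_s(r)^2\big).
\end{equation}
\end{lem}

Estimate \eqref{en} is used with its usual justification. For $s=0$ it is
the coercivity required in Lions' theorem, which gives a unique solution
of the linear equation with $Y_0\in L^\infty_t$ and $Z_0\in L^2_t$.
Derivatives are then obtained one at a time by difference quotients. With
an exponential weight, a translation costs an arbitrarily small part of
$\kappa$, and we always leave room for this. Note also that \eqref{bil}
with $s=3$ gives
\begin{equation}\label{strong}
\norm{\cD(h\,\p_\om\vp)}_{H^2_6}+\norm{\cD(h\,\vp)}_{H^2_6}
\lesssim\norm h_\cA\norm\vp_{H^4_6}.
\end{equation}

\begin{lem}\label{backward}
Let $f,\tilde f$ be $M$-admissible solutions on $[0,T]$ and
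$d=f-\tilde f$, with $d(0)\ne0$. Then, for $0\le t\le T$,
\[
\norm{d(t)}_{L^2_6}\ge e^{-C(1+\Lambda_0)}\norm{d(0)}_{L^2_6},\qquad
\Lambda_0=\norm{d(0)}_{L^2_6}^{-2}\int|\nabla d(0)|_v^2\,\jb v^{12}dv,
\]
where $C$ depends only on $M$, $T$ and $\hat V$.
\end{lem}

For the last lemma, put $\bar\p=\p_{X_1}+i\p_{X_2}$ and
\begin{equation}\label{Gamma}
\Gamma(t,v)=\frac{\pi^2}8\,(\bar\p^2W)(X)\,\big(g\,\p_{v_1}f-g'f\big)
 -\frac{i\pi}4\,(\bar\p W)(X)\,f,
\end{equation}
where $X$, $g$ and $g'$ are taken at $(\om,u)=(e_1,v_1)$.

\begin{lem}\label{crucial}
Let $f_0\in\cU(H^4_6)$ belong to $H^s_6$ for all $s$, and assume that
$\Gamma$ does not vanish identically on $I\times O$. For large integers
$k$ there are functions $h_k\in C_0^\infty(\{|v|\le3k^6\})$, bounded in
$H^4$, with the following property. Let $0<\lambda\le k^{-120}$ be such
that $f_0\pm\lambda h_k\in\cU(H^4_6)$, let $f^\pm$ be the corresponding
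solutions, and put $\Delta=f^++f^--2f$ and $\delta=\lambda^2k^{-12}$. Then
\[
\sup_{0\le t\le T}\norm{\Delta(t)}_{L^2}\le C\delta,\qquad
\sup_{t\in I}\norm{\Delta(t)}_{H^n(O)}\ge c_n\,k^{n-1}\delta\quad(n\ge2),
\]
with $C$ and $c_n>0$ independent of $k$ and $\lambda$.
\end{lem}

\subsection*{Proof of Theorem \ref{main1}}

Local existence is essentially \cite[Theorem 3]{DW}, where one derivative
is lost. We include the argument because we need uniform bounds in
$H^4_6$.

Let $f_0$ be $M$-admissible. Put $f^0=f_0$, and solve
$\p_tf^{j+1}=L_{f^j}f^{j+1}$ with datum $f_0$. Sign and mass are
preserved. Suppose that $f^j$ is $2M$-admissible on $[0,T]$. If $T=T(M)$
is small, \eqref{en} gives $\norm{f^{j+1}}_{H^4_6}\le2M$. By
\eqref{strong} and Lemma \ref{coef},
\[
\norm{X[f^{j+1}(t)-f_0]}_{L^\infty}\lesssim
\norm{f^{j+1}(t)-f_0}_{H^2_6}\lesssim t,
\]
so $f^{j+1}$ is $2M$-admissible too. For two admissible functions,
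\eqref{lip} and the trace theorem on planes give, with $m=\jb v^6$,
\[
\big[(a-\tilde a)\p_\om\vp-(b-\tilde b)\vp\big]_0
\lesssim\norm{f-\tilde f}_{L^2_6}\norm\vp_{H^2_6}.
\]
By \eqref{en} with $s=0$, the scheme is therefore contractive in
$C([0,T];L^2_6)$ for small $T$. In the same way, any two stable solutions
satisfy
\begin{equation}\label{stab}
\sup_{[0,T]}\norm{f-\tilde f}_{L^2_6}\lesssim\norm{f_0-\tilde f_0}_{L^2_6}.
\end{equation}
This proves existence and uniqueness. By interpolation, stable solutions
lie in $C([0,T];H^3_6)$, and in this space they depend continuously on
$f_0\in\cU(H^4_6)$.

Now let $f$ be any stable solution. Since it solves the linear equation
$\p_t\vp=L_f\vp$, Lemma \ref{energy} propagates the weights of $f_0$, with
$Y_4(f)\in L^\infty_t$ and $Z_4(f)\in L^2_t$. Fix $e\in\Sph$ and put
$f_n=(e\cdot\nabla)^nf$. On functions of $(\om,\om\cdot v)$, the operator
$e\cdot\nabla$ acts as $(e\cdot\om)\p_u$, and
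$(e\cdot\om)\p_u\Rad\vp=\Rad(e\cdot\nabla\vp)$. Consequently
\begin{equation}\label{eqn}
\p_tf_n=L_ff_n+\cD F_n,\qquad
F_n=\sum_{j=1}^n\binom nj\big(a_j\,\p_\om f_{n-j}-b_jf_{n-j}\big),
\end{equation}
where, as formal power series in $z$,
\begin{equation}\label{series}
\sum_{n\ge0}(a_n,b_n)\frac{z^n}{n!}
=W\Big(X+\sum_{n\ge1}X[f_n]\frac{z^n}{n!}\Big)
 \sum_{n\ge0}\big(\Rad f_n,(\Rad f_n)'\big)\frac{z^n}{n!}.
\end{equation}
Let $m\gtrsim\jb v^6$. If $Y_4(f_j)$ is bounded for $j<n$, then
\eqref{radon}, \eqref{cauchy} and \eqref{bil} give
\[
[F_n]_4\le C_n\big(1+Y_4(f_n)\big)\sum_{j<n}Z_4(f_j).
\]
By \eqref{en}, Gronwall's lemma and induction, the regularity $H^{4+n}(m)$
is propagated on the whole of $[0,T]$. Moreover, by \eqref{aniso},
$Z_4(f_{n-1})$ controls the norm of $f_n$ in $H^4(\jb v^{-3/2}m)$. So at
positive times one gains a derivative for each factor $\jb v^{3/2}$ given
up in the weight. This proves (i).

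If $f_0\in E_{p,\kappa}$, the same argument shows that every $f_n$ is
bounded in $E_{p,\kappa'}$ on $[t_0,T]$, for all $t_0>0$ and
$\kappa'<\kappa$. Since $|\xi^\alpha|\le\sum_i|\xi_i|^{|\alpha|}$,
assertion (ii) is now a consequence of the next proposition.

\begin{prop}\label{prp}
Let $f$ be a stable solution with $f_0\in E_{p,\kappa}$, $0<p\le3$. There
is $C$, depending only on $M,T,\hat V,p,\kappa$ and
$\norm{f_0}_{E_{p,\kappa}}$, such that
\[
\norm{(e\cdot\nabla)^nf(t)}_{E_{p,\kappa/2}}\le
C^{n+1}t^{-\sigma_pn}(n!)^{\sigma_p}
\qquad(n\ge0,\ e\in\Sph,\ 0<t\le T).
\]
\end{prop}

\begin{proof}
Write $\sigma=\sigma_p\ge1$, and take
$\kappa(t)=\kappa(\frac34-\frac t{4T})$. Fix $t_0>0$, an integer $N$ and a
small $\eta>0$. For $t\ge t_0$ set
\[
c_n=(n+1)\frac{(\eta(t-t_0))^{\sigma n}}{(n!)^\sigma},\quad
y_n=c_nY_4(f_n),\quad z_n=c_nZ_4(f_n),\quad
\cE=\sum_{n=1}^Ny_n^2,\quad\cZ=\sum_{n=1}^Nz_n^2.
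\]
We know that $y_0\le C$ and $\int z_0^2\,dt\le C$. The constants below do
not depend on $N$, $t_0$ or $\eta$. Because $\sigma\ge1$,
\[
\binom njc_n\le\Big(\frac1{j+1}+\frac1{n-j+1}\Big)c_jc_{n-j}.
\]
By the inequalities of Young and Cauchy, the norm
$(\sum_{n\le N}c_n^2|\alpha_n|^2)^{1/2}$ of a series
$\sum\alpha_nz^n/n!$, taken modulo $z^{N+1}$, is thus submultiplicative up
to an absolute constant. Expand $W$ in \eqref{series} in its Taylor series
at $X$, and use \eqref{radon} and \eqref{cauchy}. If $\cE\le e_0$, for a
small constant $e_0$, the expansion is dominated by a geometric series,
and
\[
\sum_{n=1}^Nc_n^2\norm{(a_n,b_n)}_\cA^2\le C\cE.
\]
The same convolution inequality and \eqref{bil} then give
\begin{equation}\label{Fn}
\sum_{n=1}^Nc_n^2[F_n]_4^2\le C\cE\,(z_0^2+\cZ).
\end{equation}

We must also control the time derivative of $c_n$. Let $\theta=p/(3+p)$, so
that $\frac32\theta=\frac p2(1-\theta)$ and $2\sigma\theta=1$. H\"older's
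inequality and \eqref{aniso} yield
$Y_4(f_n)\le CZ_4(f_{n-1})^\theta Z_4(f_n)^{1-\theta}$. Since
$c_n/c_{n-1}\le2(\eta(t-t_0)/n)^\sigma$,
\begin{equation}\label{cn}
\frac{2\sigma n}{t-t_0}\,y_n^2\le
C\eta\,z_{n-1}^{2\theta}z_n^{2-2\theta}\le C\eta\,(z_{n-1}^2+z_n^2).
\end{equation}
Apply \eqref{en} to \eqref{eqn}, multiply by $c_n^2$ and sum. By
\eqref{Fn} and \eqref{cn}, as long as $\cE\le e_0$,
\[
\frac{d\cE}{dt}+c\cZ\le C\cE+C(\cE+\eta)(z_0^2+\cZ).
\]
For small $e_0$ and $\eta$, the term $\cZ$ on the right is absorbed. As
$\cE(t_0)=0$, Gronwall's lemma gives $\cE\le C\eta$. We fix $\eta$ with
$C\eta<e_0$, and this bound then holds on all of $[t_0,T]$. It remains to
let $N\to\infty$ and $t_0\to0$.
\end{proof}

\subsection*{Proof of Theorem \ref{main2}}

We count dimensions, in the spirit of Mandache's argument \cite{Ma} for
inverse problems. Radial data have radial solutions, by uniqueness. It is
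enough to treat one $\sigma\in\,]0,\sigma_p[$. By \eqref{stab}, the set
\[
\mathcal F_j=\big\{f_0\in\cU(E_{p,\kappa})\text{ radial}:\
\norm{\p^\alpha f(t)}_{L^2}\le j^{|\alpha|+1}(|\alpha|!)^\sigma
\text{ for all }\alpha\big\}
\]
is closed. Suppose that it has an interior point $f_0$. After a small
modification we may assume that $f_0\ge\vartheta e^{-2\kappa\jb v^p}$ for
some $\vartheta>0$.

Let $R$ be a large integer, $k=\lceil R^{(3+p)/2}\rceil$ and
$0\neq\psi\in C_0^\infty(]0,1[)$. In the span of the $Rk$ functions
$\psi(k(|v|-R)-i)$, $0\le i<Rk$, consider the sphere
\[
\Sigma=\big\{h:\ \norm h_{L^2_6}=e^{-3\kappa\jb{2R}^p}\big\}.
\]
For large $R$ and $h\in\Sigma$, the data $f_0\pm h$ are nonnegative and
close to $f_0$ in $E_{p,\kappa}$. So they belong to $\mathcal F_j$. Let
$d_h$ be the difference of their solutions at time $t$. Since $\nabla h$ is
parallel to $v$, \eqref{aniso} gives $\Lambda_0\lesssim k^2R^{-3}\lesssim
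R^p$ in Lemma \ref{backward}. Hence
\begin{equation}\label{low}
\norm{d_h}_{L^2_6}\ge e^{-C_0R^p}\qquad\text{for all }h\in\Sigma.
\end{equation}

On the other hand, Sobolev's inequality shows that the profile of $d_h$
satisfies $|\p_r^nd_h|\le C_1^{n+1}(n!)^\sigma$ for all $n$. Take
$n=\lceil\beta R^p\rceil$, with $\beta$ to be chosen. Consider a grid in
$[0,n^{1/p}]$ which starts at $0$ and has mesh
$\varrho=n^{1-\sigma}/(e^2C_1)$. To $h\in\Sigma$ we associate the
derivatives of order less than $n$ of this profile at the grid points.
This map is odd and continuous, and the number of its components is at
most
\[
C_\beta(R^p+R^{1+\sigma p})=o(Rk).
\]
By the Borsuk--Ulam theorem it vanishes at some $h\in\Sigma$. For this
$h$, Taylor's formula gives
\[
|d_h|\le C_1^{n+1}(n!)^{\sigma-1}\varrho^n\le C_1e^{-n}
\qquad\text{for }|v|\le n^{1/p}.
\]
For $|v|\ge n^{1/p}$ we use the bound of $d_h$ in $E_{p,\kappa/2}$ from
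Proposition \ref{prp}. Altogether $\norm{d_h}_{L^2_6}\le Ce^{-cn}$, with
$c>0$ independent of $\beta$. This contradicts \eqref{low} if
$c\beta>C_0$ and $R$ is large. So every $\mathcal F_j$ is nowhere dense,
and the theorem follows. \qed

\subsection*{Proof of Theorem \ref{main3}}

Let $E$ be the space in question. In (ii) we may assume that $\sigma>1$.
For rational $I$ and $O$ and an integer $j$, let
$\mathcal F\subset\cU(E)$ be the set of data such that, for all $t\in I$,
\[
\norm{f(t)}_{H^N(O)}\le j\ \text{ in case (i)},\qquad
\norm{\p^\alpha f(t)}_{L^2(O)}\le j^{|\alpha|+1}(|\alpha|!)^\sigma\ \
\forall\alpha\ \text{ in case (ii)}.
\]
These countably many sets are closed. Suppose that one of them has nonempty
interior, and let $O'\Subset O$ be a ball.

The interior of $\mathcal F$ contains a datum in $C_0^\infty$. We claim
that for its solution, and any $t\in I$, the function $\Gamma(t,\cdot)$
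does not vanish identically on $O'$. By Proposition \ref{prp} with $p=3$
and Lemma \ref{coef}, the functions $f(t)$, $g(e_1,\cdot)$ and
$X(e_1,\cdot)$ are real analytic. So $\Gamma(t,\cdot)$ would otherwise
vanish on $\Real^3$. Integrate \eqref{Gamma} over the plane $v_1=u$. The
first term disappears, because $gg'-g'g=0$, and we obtain
$(\bar\p W)(X(e_1,u))\,g(e_1,u)=0$ for all $u$. The zeros of $g$ are
isolated, and $X\to0$ as $u\to\infty$. Hence $\bar\p W(0)=0$. But
\[
\bar\p W(0)=-2\int_0^\infty\rho^3\hat V^3\,d\rho<0,
\]
which proves the claim.

Add to this datum $\vartheta\jb v^{-\ell-2}$ in case (i), or
$\vartheta e^{-2\kappa\jb v^p}$ in case (ii), and call the result $f_0$.
If $\vartheta>0$ is small, $f_0$ is still interior to $\mathcal F$. Since
the values of $\Gamma$ depend continuously on $f(t)\in H^3_6$, Lemma
\ref{crucial} applies to $f_0$ on $I\times O'$. Choose
\[
\lambda=k^{-6\ell-120}\ \text{ in case (i)},\qquad
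\lambda=e^{-3\kappa\jb{3k^6}^p}\ \text{ in case (ii)}.
\]
For large $k$ the data $f_0\pm\lambda h_k$ are nonnegative and close to
$f_0$ in $E$, so they lie in $\mathcal F$.

In case (i), $\norm{\Delta(t)}_{H^N(O)}\le4j$ on $I$. Lemma \ref{crucial}
with $n=2$ and interpolation give $k\delta\lesssim\delta^{1-2/N}$. As
$\delta=k^{-12\ell-252}$, this is false for large $k$ if $N>24\ell+504$.

In case (ii), take a cut-off $\chi\in G^\sigma$ supported in $O$ and equal
to $1$ on $O'$. For $t\in I$, the function
$e^{c|\xi|^{1/\sigma}}\widehat{\chi\Delta}$ is bounded in $L^2$, while
$\norm{\chi\Delta}_{L^2}\lesssim\delta$. Splitting the frequencies at
$|\xi|=(2c^{-1}|\log\delta|)^\sigma$, we get
\[
c_nk^{n-1}\delta\le\sup_{t\in I}\norm{\Delta(t)}_{H^n(O')}
\le C_n\delta\,|\log\delta|^{\sigma n}\le C_n\delta\,k^{6p\sigma n}.
\]
Since $6p\sigma<1$, we can fix $n$ with $n-1>6p\sigma n$, and we reach a
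contradiction as $k\to\infty$. \qed

\section{Proof of Lemmas \ref{energy} and \ref{backward}}\label{sec3}

\noindent\emph{Proof of Lemma \ref{energy}.}
Let $q=\max(p-1,0)/2$ for an exponential weight, and $q=0$ for a
polynomial one. Put $S=\norm\vp_{H^s(\jb v^qm)}$. For every $\eta>0$,
\begin{equation}\label{S}
S\le\eta Z_s(\vp)+C_\eta Y_s(\vp).
\end{equation}

\smallskip
\noindent{\bf Step 1. The commutators.}
We have $|\nabla\log m|\lesssim\jb v^{2q}$. Integrating
$\p_\om(m^2\psi^2)$ over a half-space, we get
\[
\sup_{\om,u}\int_{\om\cdot v=u}m^2\psi^2\lesssim
\norm\psi^2_{H^1(\jb v^qm)}.
\]
It follows that
\[
[(\p_u^jh)\psi]_0\lesssim\norm h_\cA\norm{m\psi}_{L^2}\quad(j\le2),\qquad
[(\p_u^jh)\psi]_0\lesssim\norm h_\cA\norm\psi_{H^1(\jb v^qm)}\quad(j=3,4).
\]
Leibniz's formula now gives, for $|\alpha|\le s$,
\begin{equation}\label{comm}
\big[\p^\alpha(h\,\p_\om\vp)-h\,\p_\om\p^\alpha\vp\big]_0
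+\big[\p^\alpha(h\vp)\big]_0\lesssim\norm h_\cA\,S.
\end{equation}
Since $|h|\lesssim\jb u^{-4}\norm h_\cA$, we also have
$[h\,\p_\om\p^\alpha\vp]_0\lesssim\norm h_\cA Z_s(\vp)$. This proves
\eqref{bil}.

\smallskip
\noindent{\bf Step 2. The energy inequality.}
By \eqref{ell} and \eqref{comm}, $\psi=\p^\alpha\vp$ solves
\[
\p_t\psi=\cD(a\,\p_\om\psi+G)+\p^\alpha r,\qquad[G]_0\lesssim S+[F]_s.
\]
Therefore
\begin{multline*}
\frac12\frac d{dt}\norm{m\psi}_{L^2}^2-\int m\,\p_tm\,\psi^2
+\int m^2A\nabla\psi\cdot\nabla\psi\\
=-\iint m^2\big(G\,\p_\om\psi
 +2\psi\,(a\,\p_\om\psi+G)\,\p_\om\log m\big)+\int m^2\psi\,\p^\alpha r.
\end{multline*}
The vector $\nabla\log m$ is parallel to $v$. So \eqref{aniso} gives
$|\nabla\log m|_v^2\lesssim\jb v^{2p-5}\le\jb v^{2q}$ in the exponential
case, and $|\nabla\log m|_v\lesssim1$ in the polynomial case. By Cauchy's
inequality the right side is at most
\[
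C(S+[F]_s)\big(S+Z_s(\vp)\big)+Y_s(\vp)Y_s(r).
\]
On the left we use \eqref{ell}, together with
$-\p_tm\simeq\mu^2m$ in the exponential case. Summing over $\alpha$ and
using \eqref{S}, we obtain \eqref{en}. \qed

\medskip
\noindent\emph{Proof of Lemma \ref{backward}.}
We follow the method of Dirichlet quotients \cite{AN,BT}. We have
\[
\p_td=L_fd+\nabla\cdot\big((A-\tilde A)\nabla\tilde f
 -(B-\tilde B)\tilde f\big).
\]
By \eqref{dual}, \eqref{lip} and Sobolev's inequality, the last term is
bounded in $L^2_6$ by $C\norm d_{L^2_6}$. The coefficients $A$ and $B$ are
bounded in $W^{1,\infty}$, and
$|A\xi|^2+|B\cdot\xi|^2\lesssim A\xi\cdot\xi$. Put $w=\jb v^6d$,
$\mathcal H=-\nabla\cdot A\nabla$ and
$\Lambda=(\mathcal Hw,w)/\norm w^2$, with the scalar product of $L^2$. Then
\[
\p_tw+\mathcal Hw=r,\qquad\norm r^2\lesssim(1+\Lambda)\norm w^2.
\]
By \eqref{strong}, $\p_tf$ is bounded in $H^2_6$. Hence
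$|\p_ta|\lesssim\jb u^{-4}$, and so
$|\p_tA\,\xi\cdot\xi|\lesssim A\xi\cdot\xi$. As long as $w\ne0$,
\begin{align*}
\norm w^2\frac{d\Lambda}{dt}
&=(\p_tA\nabla w,\nabla w)-2\norm{\mathcal Hw-\Lambda w}^2
 +2(\mathcal Hw-\Lambda w,r)\\
&\le C(1+\Lambda)\norm w^2.
\end{align*}
Thus $1+\Lambda(t)\lesssim1+\Lambda(0)\lesssim1+\Lambda_0$. Since
$\frac d{dt}\log\norm w\ge-C(1+\Lambda)$, the lemma follows. \qed

\section{Proof of Lemma \ref{crucial}}\label{sec4}

By the propagation of regularity proved in Section \ref{sec2}, $f$ is
bounded on $[0,T]$ in every $H^s_6$. Constants in this section may depend
on $f$, but not on $k$ or $\lambda$. We write $L=L_f$, $v=(v_1,v_\perp)$
and $\om=(\om_1,\om_\perp)$.

Take $\psi\in C_0^\infty(\Real)$ real, with $\psi(v_1)=1$ for $v\in O$, and
a real, even, nonzero $\phi\in C_0^\infty(\{1<|z|<2\})$ on $\Real^2$. Set
\[
R=k^6,\qquad h=h_k=\cos(kv_1)\,\psi(v_1)\,R^{-2}\phi(v_\perp/R).
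\]
For large $k$ this function is supported in $R\le|v|\le3R$, and
\begin{equation}\label{hnorm}
\norm h_{H^s}\lesssim k^s/R,\qquad\norm h_{H^4_6}\lesssim k^{34}.
\end{equation}

\smallskip
\noindent{\bf Step 1. The Radon transform of $h$.}
We have
\[
\hat h(\tau\om)=\tfrac12\big(\hat\psi(\tau\om_1-k)
 +\hat\psi(\tau\om_1+k)\big)\,\hat\phi(R\tau\om_\perp).
\]
Put $y=kR\,\om_\perp$. In the integral
$\int\jb\tau^j|\hat h(\tau\om)|\,d\tau$, the region $|\tau|\le k/2$
contributes $O(k^{-\infty})$. So does the region $|\tau|\ge k/2$ when
$|\om_1|\le1/2$. In the remaining case $|\hat\phi|\lesssim\jb y^{-4}$.
Hence, for every $j\ge0$,
\begin{equation}\label{hrad}
|\p_u^j\Rad h|+k^{-1}|\p_u^jX[h]|\lesssim k^j\jb y^{-4},\qquad
\int_{\Sph}\jb y^{-4}d\om\lesssim(kR)^{-2}.
\end{equation}
In the same way, \eqref{iso} gives $\norm h_{\dot H^{-1}}\lesssim(kR)^{-1}$.
Moreover,
\[
X_1[h]+iX_2[h]=\int_{-\infty}^0|\tau|\,\hat h(\tau\om)\,e^{i\tau u}d\tau.
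\]
Fix $y$ and $v$, with $\om_1>0$, and substitute $\tau\om_1=s-k$. As
$k\to\infty$, dominated convergence gives
\begin{equation}\label{hasy}
k^{-1}X[h](\om,\om\cdot v)=\pi\,\hat\phi(y)\,\psi(v_1)\,\nu(kv_1)+o(1),
\qquad\nu(\theta)=(\cos\theta,-\sin\theta).
\end{equation}

\smallskip
\noindent{\bf Step 2. Expansion of the collision operator.}
By \eqref{radon} and \eqref{cauchy}, the pair $(a,b)\in\cA^2$ is an
analytic function of $f\in H^4_6$. Denote by $a^{(1)}[d]$ and
$a^{(2)}[d,d]$ the linear and quadratic terms in the expansion of $a$ at
$f+d$. Use the same notation for $b$, $A$ and $B$. The terms of $a$ and $b$
are linear, respectively quadratic, in $\Rad d$ and $X[d]$, and all
$u$-derivatives of their coefficients are bounded. By \eqref{strong}, for
small $d\in H^4_6$ we have in $H^2_6$
\begin{equation}\label{taylor}
L_{f+d}(f+d)-Lf=Ld+\cK d+\nabla\cdot J[d,d]+P[d,d]+O(\norm d_{H^4_6}^3),
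\end{equation}
where the two quadratic terms are $O(\norm d^2_{H^4_6})$, and
\begin{gather*}
\cK d=\nabla\cdot\big(A^{(1)}[d]\nabla f-B^{(1)}[d]f\big),\qquad
P[d,\tilde d]=\nabla\cdot
 \big(A^{(1)}[d]\nabla\tilde d-B^{(1)}[d]\tilde d\big),\\
J[d,\tilde d]=A^{(2)}[d,\tilde d]\nabla f-B^{(2)}[d,\tilde d]f.
\end{gather*}

Weights would cost powers of $R$. We therefore work with the norms
\[
|\vp|_s=\norm\vp_{\dot H^{-1}}+\norm\vp_{H^s},\qquad s=0,2.
\]
They satisfy $|\vp|_s\lesssim\norm\vp_{H^s_6}$ and
$|\nabla\cdot G|_s\lesssim\norm G_{H^{s+1}}$. By \eqref{iso}, $|\vp|_s$
controls $\Rad\vp$ and $X[\vp]$ in $L^2_\om H^s_u$. With \eqref{dual},
this gives $|\cK\vp|_s\lesssim|\vp|_s$. With the embedding
$H^2_u\subset W^{1,\infty}_u$, it bounds $A^{(1)}[\vp]$ and $B^{(1)}[\vp]$
in $W^{1,\infty}$ by $C|\vp|_2$, and the corresponding quadratic terms by
$C|\vp|_2|\tilde\vp|_2$. Hence
\begin{equation}\label{quad}
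|\nabla\cdot J[\vp,\tilde\vp]|_0+|P[\vp,\tilde\vp]|_0
\lesssim|\vp|_2|\tilde\vp|_2.
\end{equation}

Next, suppose that $\p_t\vp=L\vp+\cK\vp+r+\nabla\cdot G$ and $\vp(0)=0$.
Then
\begin{equation}\label{lin}
\sup_t|\vp|_0\lesssim\sup_t\big(|r|_0+\norm G_{L^2_2}\big),\qquad
\text{and}\quad\sup_t|\vp|_2\lesssim\sup_t|r|_2\ \text{ if }G=0.
\end{equation}
Indeed, the $H^s$ norm is estimated by \eqref{en} with $m=1$, where we add
the term $|\int G\cdot\nabla\vp|\lesssim\norm G_{L^2_2}Z_0(\vp)$. For the
$\dot H^{-1}$ norm we integrate the equation in time and use
$\norm{L\vp}_{\dot H^{-1}}\le\norm{A\nabla\vp-B\vp}_{L^2}\lesssim
Z_0(\vp)$. Gronwall's lemma then gives \eqref{lin}.

\smallskip
\noindent{\bf Step 3. The perturbation is almost frozen.}
Let $d^\pm=f^\pm-f$. This function solves
$\p_td^\pm=L_{f^\pm}d^\pm+(L_{f^\pm}-L)f$. So \eqref{lip}, Lemma
\ref{energy} and \eqref{hnorm} give
$\norm{d^\pm}_{H^4_6}\lesssim\lambda k^{34}$.

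All derivatives of $A$ and $B$ are $O(\jb v^{-1})$, hence $O(1/R)$ on the
support of $h$. By \eqref{hrad}, $A^{(1)}[h]$ and $B^{(1)}[h]$ are
$O(k^{j-1}R^{-2})$ in $W^{j,\infty}$. Together with \eqref{hnorm}, these
facts show that
\begin{equation}\label{frozen}
|h|_2\lesssim k^2R^{-1},\qquad|Lh+\cK h|_2\lesssim k^4R^{-2},\qquad
|P[h,h]|_0\lesssim k^2R^{-3}.
\end{equation}
Write $d^\pm=\pm\lambda h+e^\pm$. By \eqref{taylor}, $e^\pm$ solves the
linear equation of Step 2 with $G=0$ and
$r=\pm\lambda(Lh+\cK h)+O(\lambda^2k^{68})$. Since $\lambda\le k^{-120}$,
\eqref{lin} gives
\begin{equation}\label{err}
|e^\pm|_2\lesssim\lambda k^4R^{-2}.
\end{equation}

Now add the equations for $d^+$ and $d^-$. From \eqref{taylor},
\eqref{quad}, \eqref{frozen} and \eqref{err} we get
\begin{equation}\label{Delta}
\p_t\Delta=L\Delta+\cK\Delta+2\lambda^2\nabla\cdot J[h,h]+r,\qquad
|r|_0\lesssim\lambda^2k^6R^{-3}+\lambda^3k^{102}\lesssim\delta.
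\end{equation}
Recall that $\delta=\lambda^2R^{-2}$. By \eqref{hrad},
\begin{equation}\label{Jup}
|J[h,h]|\lesssim R^{-2}\big(|f|+|\nabla f|\big).
\end{equation}
As $\Delta(0)=0$, \eqref{lin} yields $|\Delta|_0\lesssim\delta$. This
contains the first assertion of the lemma.

\smallskip
\noindent{\bf Step 4. The oscillating source and the conclusion.}
Explicitly,
\begin{multline*}
J[h,h]=\int_{\Sph}\om\,\Big\{\tfrac12D^2W(X)\big(X[h],X[h]\big)\,
 (g\,\p_\om f-g'f)\\
+\big(\nabla W(X)\cdot X[h]\big)\big(\Rad h\,\p_\om f-(\Rad h)'f\big)
 \Big\}\,d\om.
\end{multline*}
Since $W$ is even in $X_2$, the integrand is invariant under
$\om\mapsto-\om$. On the hemisphere $\om_1>0$ we use the variable $y$, for
which $d\om=(kR)^{-2}dy/\om_1$. The term containing $\Rad h$ is smaller
than the others by a factor $1/k$. Also $(\Rad h)'=X_2[h]/\pi$, and $g$,
$g'$, $X$ are continuous in $(\om,u)$. So \eqref{hrad}, \eqref{hasy} and
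dominated convergence give, for $(t,v)\in I\times O$,
\[
R^2\,e_1\cdot J[h,h]=2\norm{\hat\phi}_{L^2}^2\,Q(t,v,kv_1)+o(1).
\]
Here the error is uniformly bounded, and
\[
Q(t,v,\theta)=\frac{\pi^2}2D^2W(X)\big(\nu(\theta),\nu(\theta)\big)
 (g\,\p_{v_1}f-g'f)+\pi\big(\nabla W(X)\cdot\nu(\theta)\big)f\sin\theta,
\]
with $X$, $g$, $g'$ taken at $(e_1,v_1)$. Because
$\nu(\theta)=\operatorname{Re}\big(e^{i\theta}(1,i)\big)$, we have
\[
Q=Q_0+\Gamma e^{2i\theta}+\overline\Gamma e^{-2i\theta},
\]
where $Q_0$ does not depend on $\theta$ and $\Gamma$ is given by
\eqref{Gamma}.

Choose $\zeta\in C_0^\infty(I\times O)$ with $\iint\zeta\,\Gamma\ne0$, and
test \eqref{Delta} against $\Theta=\zeta e^{-2ikv_1}$. By \eqref{Jup} and
the Riemann--Lebesgue lemma,
\[
2\lambda^2\iint\Theta\,\nabla\cdot J[h,h]
=8ik\delta\Big(\norm{\hat\phi}_{L^2}^2\iint\zeta\,\Gamma+o(1)\Big).
\]
By Step 3, the terms $\p_t\Delta$, $\cK\Delta$ and $r$ contribute
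$O(\delta)$. For large $k$ it follows that
$|\iint\Theta\,L\Delta|\ge ck\delta$.

Finally, $L$ is a differential operator of second order with smooth
coefficients. Integrating by parts $n-2$ times in $v_1$, we obtain
\[
ck\delta\le C_nk^{2-n}\sup_{t\in I}\norm{\Delta(t)}_{H^n(O)}.
\]
This is the second assertion, and Lemma \ref{crucial} is proved. \qed

\end{document}
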